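# Embedding triangle-free graphs in sparse pseudorandom graphs at the optimal exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every $(p,\beta)$-bijumbled graph on $n$ vertices contains every triangle-free graph with maximum degree $\Delta$ and at most $n-16\Delta^4\beta p^{-(\Delta+1)/2}$ vertices. The result also holds when vertices are assigned to prescribed clusters, and in this form the exponent $(\Delta+1)/2$ is optimal for every $\Delta\ge2$. For an arbitrary graph the exponent becomes $(\Delta+t)/2$, where $t$ bounds the treedepth of its vertex neighbourhoods.

For graphs of girth at least five we also prove a blow-up lemma, giving spanning embeddings into super-regular subgraphs of $(p,cp^{\Delta/2+2}n)$-bijumbled graphs. The blow-up lemma of Allen, Böttcher, Hàn, Kohayakawa and Person requires the exponent $\max(4,(3\Delta+1)/2)$.

## 1. Introduction, applications, results and proof overview

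### 1.1 Introduction

The blow-up lemma of Komlós, Sárközy and Szemerédi [11] is the standard tool for finding large bounded degree subgraphs of dense graphs. Allen, Böttcher, Hàn, Kohayakawa and Person [1] extended it to subgraphs of sparse random and pseudorandom graphs. For random hosts, container methods have since given much better universality bounds [15]. Such methods rest on union bounds and do not apply to a given pseudorandom graph.

A pair $(A,B)$ of vertex sets, not necessarily disjoint, is *$(p,\beta)$-bijumbled* if
$$\big|e(X,Y)-p|X||Y|\big|\le\beta\sqrt{|X||Y|}\qquad\text{for all }X\subseteq A,\ Y\subseteq B.\tag{1}$$
Here $e(X,Y)$ counts adjacent ordered pairs. A graph $\Gamma$ is $(p,\beta)$-bijumbled if $(V(\Gamma),V(\Gamma))$ is. For example, every $(n,d,\lambda)$-graph is $(d/n,\lambda)$-bijumbled.

We say that a result has *exponent* $\theta$ if it holds when $\beta\le cp^\theta n$ for a small constant $c$. The blow-up lemma of [1] has exponent $\max(4,(3\Delta+1)/2)$. Its authors ask which exponent is needed to contain all graphs of maximum degree $\Delta$, whether spanning, almost spanning or of linear size.

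There is a natural barrier at exponent $\Delta$. Late in a greedy embedding one must find an edge between two sets of size about $p^{\Delta-1}n$, and (1) supplies one only if $\beta<p^\Delta n$. The barrier appears even for fixed triangle-free graphs $H$. The theorem of Kohayakawa, Rödl, Schacht, Sissokho and Skokan [10] has exponent $\Delta+\frac12$ when $H$ is $\Delta$-regular. The counting lemma of Conlon, Fox and Zhao [6] is governed by the 2-degeneracy of $H$, which is $\Delta-O(\sqrt\Delta)$ for a non-bipartite Ramanujan graph of any girth. For $K_3$ and $K_4$ the exponent $\Delta$ is necessary, by constructions of Alon [3] and of Han, Ihringer and Van Maldeghem [7]. See [5] for a recent survey.

We show that for triangle-free graphs this barrier can be passed by a factor of two, and we determine the exact exponent for embedding them into prescribed clusters. We do not answer the question of [1] in full. For graphs containing $K_{\Delta+1}$ our exponent is still $\Delta$, and our results for spanning graphs and for regular subgraphs need girth five.

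**Organisation.** Sections 1.2–1.4 contain applications, the main results and an outline of the proofs. Section 2 collects tools. The embedding lemma is proved in Section 3, the blow-up lemma in Section 4, and the applications in Section 5. Section 6 contains the construction showing optimality.

**Notational remarks.** Throughout, $0<p<1$ and $\Delta\ge2$. We write $N_G(v;Y)$ for the neighbourhood of $v$ in $Y$ and $\deg_G(v;Y)$ for its size. For a tuple or map $a$, the set $N_G^*(a;Y)$ is the common neighbourhood in $Y$ of its values. We write $U+u$ and $U-u$ for adding and removing an element. Rounding is ignored where it plays no role.

### 1.2 Applications

**Theorem 1.1.** *Every $(p,\beta)$-bijumbled graph on $n$ vertices contains every triangle-free graph $H$ with $\Delta(H)\le\Delta$ and*
$$v(H)\le n-16\Delta^4\beta p^{-(\Delta+1)/2}.$$

Thus if $\beta=O(\sqrt{pn})$, then density $Cn^{-1/\Delta}$ suffices for almost spanning triangle-free graphs. The bijumbled blow-up lemma of [1] needs density $n^{-1/(3\Delta)}$ for $\Delta\ge3$, and its random counterpart needs $(\log n/n)^{1/\Delta}$. Note also that $\Delta$ may grow with $n$ in Theorem 1.1.

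For girth five we obtain spanning and Ramsey statements.

**Theorem 1.2.** *For each $\Delta$ there is $c>0$ such that every $(p,cp^{\Delta/2+2}n)$-bijumbled graph on $n$ vertices with minimum degree at least $pn/2$ contains all $n$-vertex graphs with girth at least five and maximum degree at most $\Delta$.*

**Theorem 1.3.** *For all $s$ and $\Delta$ there is $c>0$ with the following property. In any $s$-colouring of the edges of a $(p,cp^{\Delta/2+2}n)$-bijumbled graph on $n$ vertices, some colour class contains all graphs with at most $cn$ vertices, girth at least five and maximum degree at most $\Delta$.*

### 1.3 Statements of the results

An *elimination forest* of a graph $F$ is a rooted forest on $V(F)$ such that every edge of $F$ joins a vertex to one of its ancestors. The graph has *treedepth* at most $t$ if it has an elimination forest in which every vertex has at most $t-1$ proper ancestors. This property passes to subgraphs.

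A graph is triangle-free exactly when all its vertex neighbourhoods have treedepth at most $1$. Every neighbourhood in a graph of maximum degree $\Delta$ has treedepth at most $\Delta$.

**Lemma 1.4 (Embedding lemma for bijumbled pairs).** *Let $1\le t\le\Delta$. Let $H$ and $G$ be graphs with vertex partitions $X_1,\dots,X_r$ and $V_1,\dots,V_r$. Suppose that*

- **(EL1)** *$\Delta(H)\le\Delta$, and every vertex neighbourhood in $H$ induces a graph of treedepth at most $t$;*
- **(EL2)** *$(V_i,V_j)$ is $(p,\beta)$-bijumbled in $G$ whenever $H$ has an edge between $X_i$ and $X_j$, where $i=j$ is allowed;*
- **(EL3)** *$|V_i|-|X_i|\ge16\Delta^4\beta p^{-(\Delta+t)/2}$ for each $i$.*

*Then there is an embedding of $H$ into $G$ which maps each $X_i$ into $V_i$.*

For $t=1$ this is sharp up to a factor polynomial in $\Delta$.

**Proposition 1.5.** *For every $\Delta$ there are arbitrarily small $p$, a number $\beta$, and a graph with clusters $V_1,\dots,V_\Delta,V_1',\dots,V_\Delta'$ such that the following hold. Every pair $(V_i,V_j')$ is $(p,\beta)$-bijumbled. Every cluster has at least $\beta p^{-(\Delta+1)/2}/(2\Delta)$ vertices. No copy of $K_{\Delta,\Delta}$ has one vertex in each cluster.*

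A pair $(X,Y)$ is *$(\varepsilon,d,p)$-regular* in $G$ if there is $d'\ge d$ such that $e_G(X',Y')=(d'\pm\varepsilon)p|X'||Y'|$ whenever $X'\subseteq X$ and $Y'\subseteq Y$ satisfy $|X'|\ge\varepsilon|X|$ and $|Y'|\ge\varepsilon|Y|$. Conditions (BL2) and (BL3) below are the super-regularity and one-sided inheritance conditions of [1].

**Lemma 1.6 (Blow-up lemma for girth five).** *For all $\Delta$ and $\alpha,d\in(0,1]$ there are $\varepsilon,c>0$ such that the following holds. Let $\Gamma$ be a $(p,\beta)$-bijumbled graph on $n$ vertices with*
$$\beta\le cp^{\Delta/2+2}n,\tag{2}$$
*let $G$ be a spanning subgraph of $\Gamma$, and let $R$ be a graph on $[r]$. Let $H$ and $G$ have vertex partitions $X_1,\dots,X_r$ and $V_1,\dots,V_r$ with $|X_i|=|V_i|\ge\alpha n$. Suppose that*

- **(BL1)** *$H$ has girth at least five and maximum degree at most $\Delta$, and has edges between $X_i$ and $X_j$ only if $ij\in E(R)$;*
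- **(BL2)** *for $ij\in E(R)$ the pair $(V_i,V_j)$ is $(\varepsilon,d,p)$-regular in $G$, and every $v\in V_i$ satisfies*
$$\deg_G(v;V_j)\ge(d-\varepsilon)\max\{p|V_j|,\deg_\Gamma(v;V_j)/2\};$$
- **(BL3)** *for $ij,jk\in E(R)$, possibly with $i=k$, and every $v\in V_i$, the pair $(N_\Gamma(v;V_j),V_k)$ is $(\varepsilon,d,p)$-regular in $G$.*

*Then there is an embedding of $H$ into $G$ which maps each $X_i$ onto $V_i$.*

Unlike the full version in [1], this lemma has no image restrictions, and $\varepsilon$ depends on the number of clusters through $\alpha$.

### 1.4 Proof overview

Although (1) says nothing about two sets of size $p^{\Delta-1}n$, it does control one such set against a set of linear size once $\beta\ll p^{(\Delta+1)/2}n$. For triangle-free graphs we use it only in this way.

Take a uniformly random embedding of $H-u$ and forget the images of the neighbours $w_1,\dots,w_k$ of $u$. Each $w_i$ then has a set $S_i$ of possible images, and the choices are independent. Most unused vertices $x$ have about $p|S_i|$ neighbours in every $S_i$. We therefore embed $u$ first, to such an $x$, and then re-embed its neighbours.

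We need the sets $S_i$ to be typically large. The expectation of $1/|S_i|$ is at most the ratio of the numbers of embeddings of $H-u-w_i$ and $H-u$. A bound on such ratios is exactly what we prove, so the induction closes.

Induction on ratios of counts is a method of Rosenfeld [14]. Resampling a neighbourhood is central to Molloy's work on colouring triangle-free graphs [12]. The two ideas were combined, for colourings, by Hurley and Pirot [8]; see also [4].

In a regular subgraph a small set need not have many neighbours, and a uniformly random embedding might concentrate on such sets. For Lemma 1.6 we therefore count only embeddings in which no relevant common neighbourhood is too large. The ratios are then bounded on both sides. This makes the images of independent sets *spread*, in the sense of [13], and so regularity is inherited with high probability. As in [1, 11], we finish by embedding some buffer vertices using Hall's theorem.

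## 2. Tools

In this section and in Section 4, $G\subseteq\Gamma$ are $n$-vertex graphs and $\Gamma$ is $(p,\beta)$-bijumbled with (2). We abbreviate "$(\varepsilon,d,p)$-regular in $G$" to "$\varepsilon$-regular".

Taking $c$ small forces $n$ to be large. Indeed, if $p\le\frac12$, apply (1) to a vertex of degree at least $pn/2$ and its neighbourhood to get $\beta\ge\sqrt{pn/8}$. If $p>\frac12$, take $X=Y=\{v\}$ to get $\beta\ge p$. In either case $p^{\Delta+3}n\to\infty$ as $c\to0$, so we may assume
$$p^\Delta n\ge n^{3/(\Delta+3)}.\tag{3}$$

The next fact follows by applying (1) to $S$ and the set of exceptional vertices.

**Fact 2.1.** *Let $S\subseteq V(\Gamma)$ and $\tau>0$. At most $\beta^2|S|/\tau^2$ vertices have more than $p|S|+\tau$ neighbours in $S$, and at most as many have fewer than $p|S|-\tau$. In particular, if $s>0$ and $s\ge|S|$, then at most $\beta^2/(p^2s)$ vertices have more than $2ps$ neighbours in $S$.*

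Hence the set $V^+$ of vertices with $\Gamma$-degree greater than $2pn$ satisfies
$$|V^+|\le c^2p^{\Delta+2}n.\tag{4}$$

We use the one-sided inheritance lemma of Allen, Böttcher, Skokan and Stein in the following form.

**Lemma 2.2** ([2, Lemma 3])**.** *For all $\varepsilon',d>0$ there are $\varepsilon,c'>0$ such that the following holds. If $(X,Y)$ is $\varepsilon$-regular, $Z\subseteq V(\Gamma)$ and*
$$\beta\le c'p^{5/2}\sqrt{|X|\min\{|Y|,|Z|\}},$$
*then $(N_\Gamma(z;X),Y)$ is $\varepsilon'$-regular for all but at most $\varepsilon'|Z|$ vertices $z\in Z$.*

The statement in [2] has weaker bijumbledness hypotheses, which concern only the pairs $(X,Y)$ and $(X,Z)$. It asks for disjoint sets, which we can arrange by taking disjoint copies.

Call a tuple $a$ of vertices *$Y$-bounded* if every subtuple $a'$, of length $l$ say, satisfies $|N_\Gamma^*(a';Y)|\le(2p)^l|Y|$.

**Lemma 2.3 (Star lemma).** *For all $\Delta,d,\zeta,\delta$ there are $\varepsilon,c>0$ such that the following holds. Let $k\le\Delta$ and $|Y|\ge\zeta p^{\Delta-k}n$. Let $a$ be uniform in $I_1\times\dots\times I_k$, where $|I_i|\ge\zeta pn$ for all $i$.*

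*(a) If $\mathcal E$ is the event that $a$ is not $Y$-bounded, then*
$$\mathbb P(\mathcal E)\le\delta\qquad\text{and}\qquad\mathbb E\big[|N_\Gamma^*(a;Y)|\mathbf 1_{\mathcal E}\big]\le\delta p^k|Y|.$$

*(b) Suppose $k\le\Delta-1$, $|Y|\ge\zeta p^{\Delta-1-k}n$, $|Y'|\ge\zeta pn$, and $(Y,Y')$ is $\varepsilon$-regular. Then $(N_\Gamma^*(a;Y),Y')$ is $\delta$-regular with probability at least $1-\delta$.*

*(c) Suppose that for each $i$ we have $I_i\subseteq Y_i$, $|I_i|\ge\zeta|Y_i|$, and $(Y,Y_i)$ is $\varepsilon$-regular. Let $W\subseteq Y$ with $|W|\ge\zeta|Y|$. Then $|N_G^*(a;W)|\ge(dp/2)^k|W|$ with probability at least $1-\delta$.*

*Proof.* (a) Put $f_i=\max\{|N_\Gamma^*(a_1,\dots,a_i;Y)|,(2p)^i|Y|\}$. For $i\le k$ we have $f_{i-1}\ge\zeta p^{\Delta-1}n$ and $f_i\le2f_{i-1}$. By Fact 2.1, given $a_1,\dots,a_{i-1}$, the probability that $f_i>2pf_{i-1}$ is at most $\pi:=c^2p^2/\zeta^2\le p$. So the conditional expectation of $f_i$ is at most $4pf_{i-1}$.

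Let $\mathcal E_l$ be the event that $(a_1,\dots,a_l)$ is a minimal subtuple violating boundedness. On this event $f_{l-1}=(2p)^{l-1}|Y|$ and $f_l>2pf_{l-1}$. Hence
$$\mathbb E[f_k\mathbf 1_{\mathcal E_l}]\le(4p)^{k-l}\cdot2\pi(2p)^{l-1}|Y|\le4^kc^2\zeta^{-2}p^k|Y|.$$
After reordering, the same bound holds for each of the at most $2^k$ possible minimal subtuples. Since $f_k\ge\max\{|N_\Gamma^*(a;Y)|,p^k|Y|\}$, both claims follow.

(b) Use Lemma 2.2 repeatedly to choose $\varepsilon=\varepsilon_0\le\dots\le\varepsilon_\Delta=\delta/(2\Delta)$. Let $i\le k$ and $X=N_\Gamma^*(a_1,\dots,a_{i-1};Y)$. Suppose that $(X,Y')$ is $\varepsilon_{i-1}$-regular and $|X|\ge(p/2)^{i-1}|Y|$. Then $|X|\ge2^{-\Delta}\zeta p^{\Delta-2}n$, so
$$p^{5/2}\sqrt{|X|\cdot\zeta pn}\ge2^{-\Delta}\zeta p^{\Delta/2+2}n.$$
Thus Lemma 2.2 applies with $Z=I_i$. Together with Fact 2.1 it shows that both properties hold at the next step, except with probability at most $\delta/\Delta$.

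(c) Apply (a) and (b) with some $\delta'$ much smaller than $\delta\zeta(d/4)^\Delta/\Delta$. Fix $i\le k$ and put $X=N_\Gamma^*(a_1,\dots,a_{i-1};Y)$ and $W'=N_G^*(a_1,\dots,a_{i-1};W)$. With probability at least $1-2\delta'$, the pair $(X,Y_i)$ is $\delta'$-regular and $|X|\le(2p)^{i-1}|Y|$.

If in addition $|W'|\ge(dp/2)^{i-1}|W|$, then $|W'|\ge\delta'|X|$. So all but at most $\delta'|Y_i|\le\delta'|I_i|/\zeta$ choices of $a_i$ have at least $dp|W'|/2$ neighbours in $W'$ in $G$. Summing the failure probabilities over $i$ proves (c). ∎

## 3. Proof of the embedding lemma

*Proof of Lemma 1.4.* Set
$$q=\Big(1-\frac1{2\Delta}\Big)p,\qquad m=\big\lfloor8\Delta^{3/2}\beta p^{-(\Delta+t)/2}\big\rfloor+1.$$
Colour $V(H)$ greedily with $\Delta^2+1$ colours so that distinct vertices at distance at most two get different colours. By (EL3) we can split each $V_i$ into one part for each colour, where each part has at least $m-1$ more vertices than $X_i$ has vertices of that colour. Let $V_u$ be the part assigned to $u\in V(H)$.

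For $U\subseteq V(H)$, let $Z(U)$ count the embeddings $\varphi$ of $H[U]$ with $\varphi(u)\in V_u$ for all $u\in U$. We consider only such embeddings. Since $Z(\emptyset)=1$, the lemma follows from the next claim.

**Claim 3.1.** *If $u\notin U$ has $k$ neighbours in $U$, then $Z(U+u)\ge\frac12mq^kZ(U)$.*

We use induction on $|U|$. In particular $Z(U)>0$, so we may let $\varphi$ be a uniformly random embedding of $H[U]$.

Let $W=N_H(u)\cap U$ and $O=U\setminus W$. Fix an elimination forest of $H[W]$ witnessing treedepth at most $t$. List $W$ as $w_1,\dots,w_k$ with ancestors before descendants. Let $A_i$ be the set of proper ancestors of $w_i$, so $|A_i|\le t-1$.

*The possible images of a neighbour.* Let $S_i$ be the set of images of $w_i$ that extend $\varphi|_{U-w_i}$ to an embedding of $H[U]$. Given $\varphi|_{U-w_i}$, the vertex $\varphi(w_i)$ is uniform in $S_i$. Each extendable embedding of $H[U-w_i]$ contributes exactly $1/Z(U)$ to $\mathbb E|S_i|^{-1}$. Since $w_i$ has at most $\Delta-1$ neighbours in $U$, the induction hypothesis gives
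$$\mathbb E\,|S_i|^{-1}\le\frac{Z(U-w_i)}{Z(U)}\le\frac2{mq^{\Delta-1}}.\tag{5}$$

Let $\mu_i$ be the conditional distribution of $\varphi(w_i)$ given $\varphi|_{O\cup A_i}$, and write $\mathbb E_i$ for expectation with this conditioning. The subtree rooted at $w_i$ has no $H$-edges to the rest of $W\setminus A_i$, and the sets $V_w$ for $w\in W$ are disjoint. So, given $\varphi|_{O\cup A_i}$, the images of this subtree are independent of the images of the rest of $W$. It follows that $\mu_i$ is also the distribution of $\varphi(w_i)$ given the images of $O$ and of all of $w_1,\dots,w_{i-1}$.

*Bad vertices.* Let
$$B_i=\{x\in V_u:\mu_i(N_G(x))<q\}.$$
This set is determined by $\varphi|_{O\cup A_i}$. By (EL2),
$$q|B_i|\ge\sum_{x\in B_i}\mu_i(N_G(x))=\mathbb E_i\frac{e_G(B_i,S_i)}{|S_i|}\ge p|B_i|-\beta\sqrt{|B_i|}\;\mathbb E_i|S_i|^{-1/2}.$$
Hence $|B_i|\le\beta^2(p-q)^{-2}\,\mathbb E_i|S_i|^{-1}$ by the Cauchy–Schwarz inequality. With (5) this gives
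$$\mathbb E|B_i|\le\frac{8\Delta^2\beta^2}{p^2mq^{\Delta-1}}.\tag{6}$$

*Embedding $u$ before its neighbours.* Generate a map $\psi$ on $U$ and a vertex $x$ as follows.

1. Choose $\psi|_O$ with the distribution of $\varphi|_O$.
2. Choose $x$ uniformly from $V_u\setminus\psi(O)$. This set has at least $m$ elements.
3. For $i=1,\dots,k$, evaluate $\mu_i$ and $B_i$ at $\psi|_{O\cup A_i}$. If $x\notin B_i$, choose $\psi(w_i)$ from $\mu_i$ conditioned on $N_G(x)$. Otherwise choose it from $\mu_i$, and say that step $i$ *fails*.

The choices for the vertices of $A_i$ depend only on $x$, on $\psi|_O$ and on earlier choices within $A_i$. A step that does not fail multiplies probabilities by at most $1/q$. So, for any given $a$ and $x_0$, the probability that $\psi|_{O\cup A_i}=a$, that $x=x_0$, and that no step for $A_i$ fails is at most
$$m^{-1}q^{-(t-1)}\,\mathbb P(\varphi|_{O\cup A_i}=a).$$
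Sum this over $a$ and over $x_0$ in the corresponding set $B_i$. By (6), the probability that step $i$ is the first to fail is at most
$$\frac{\mathbb E|B_i|}{mq^{t-1}}\le\frac{8\Delta^2\beta^2}{p^2m^2q^{\Delta+t-2}}\le\frac{32\Delta^2\beta^2}{m^2p^{\Delta+t}}\le\frac1{2\Delta}.$$
Here we used $(1-\frac1{2\Delta})^{2\Delta}\ge\frac14$.

Thus with probability at least $\frac12$ no step fails. In that case $\psi$, together with $u\mapsto x$, is an embedding of $H[U+u]$. Each particular embedding arises in this way with probability at most $m^{-1}q^{-k}Z(U)^{-1}$. So there are at least $\frac12mq^kZ(U)$ of them. ∎

## 4. Proof of the blow-up lemma

### 4.1 Main lemmas and the proof of the blow-up lemma

The first lemma embeds most of $H$.

**Lemma 4.1 (Spread embedding lemma).** *For all $\Delta$, $d\in(0,1]$ and $\zeta\in(0,\frac12]$ there are $K\ge1$ and $\delta,\varepsilon,c>0$ such that the following holds. Let $F$ have girth at least five and maximum degree at most $\Delta$. For each $u\in V(F)$ let $I_u\subseteq Y_u\subseteq V(\Gamma)$. Suppose that*

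- **(SP1)** *$|I_u|\ge\zeta|Y_u|$ and $|Y_u|\ge\zeta pn$ for all $u$, and $|Y_u|\ge\zeta n$ if $\deg_F(u)=\Delta$;*
- **(SP2)** *$(Y_u,Y_w)$ is $\varepsilon$-regular for each $uw\in E(F)$, and $I_u\cap I_w=\emptyset$ for distinct $u,w$ at distance at most two;*
- **(SP3)** *for each $u$, either at most $(1-\zeta)|I_u|$ vertices $w$ have $I_w\cap I_u\ne\emptyset$, or $\sum_{w:\,x\in I_w}|I_w|^{-1}\le\delta$ for every $x\in I_u$;*
- **(SP4)** *$\mathcal T$ is a family of disjoint non-empty subsets of $V(F)$, each consisting of at most $\Delta$ vertices at pairwise distance at least three, and for each $T\in\mathcal T$ we are given a set $\mathcal G_T$ containing all but at most a $\delta$-fraction of $\prod_{w\in T}I_w$.*

*Then there is a random embedding $\varphi$ of $F$ into $G$, with $\varphi(u)\in I_u$ for all $u$ and $\varphi|_T\in\mathcal G_T$ for all $T\in\mathcal T$, such that*
$$\mathbb P(\varphi|_A=a)\le\prod_{w\in A}\frac K{|I_w|}\tag{7}$$
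*for every independent set $A$ and every map $a$ on $A$.*

The second lemma is used to verify Hall's condition. In the setting of Lemma 1.6, write $V(w)=V_j$ when $w\in X_j$. A *placement* for a vertex $b\in X_i$ is a map $a$ on $N_H(b)$ with $a(w)\in V(w)$ for all $w$. Its *candidate set* is $C(a)=N_G^*(a;V_i)$.

**Lemma 4.2 (Candidate lemma).** *For all $\Delta,\alpha,d,K,\xi$ there are $\varrho,\varepsilon,c>0$ such that the following holds in the setting of Lemma 1.6. Let $B\subseteq X_i$ consist of vertices of degree $k$, and put $D=p^kn$. Let $(a_b)_{b\in B}$ be random placements. Suppose that, for each $B'\subseteq B$, the family $(a_b)_{b\in B'}$ takes any given value with probability at most $(K/n^k)^{|B'|}$. Then, with probability tending to one as $n\to\infty$, all $Y\subseteq B$ and $W\subseteq V_i$ satisfy the following.*

- **(C1)** *If $|Y|,|W|\ge\varrho n/2$, then $C(a_b)\cap W\ne\emptyset$ for some $b\in Y$.*
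- **(C2)** *If $1\le m\le\varrho n$ is an integer, $|Y|,|W|\le m$, and $|C(a_b)|\le2^\Delta D$ for all $b\in Y$, then $\sum_{b\in Y}|C(a_b)\cap W|<\xi mD$.*

*Proof of Lemma 1.6.* Note that $r\le1/\alpha$. Put $L=\Delta^2+1$, choose $\mu$ small in terms of $\alpha$ and $\Delta$, and set $\zeta=\mu\alpha d/8$. Lemma 4.1 with input $\zeta/2$ returns $K$, $\delta$ and a regularity constant, which we call $\varepsilon_1$. Choose $\nu$ small in terms of all the previous constants, and set
$$2\xi=\min\{(d/2)^\Delta\mu,\ \nu\zeta^\Delta/4\}.$$
Let $\varrho$ be given by Lemma 4.2 with input $(K/\mu)^\Delta$ and $\xi$. Finally choose $\varepsilon$, and then $c$, sufficiently small.

*Buffer vertices.* In each $X_i$, some degree $k_i$ is shared by at least $\alpha n/(\Delta+1)$ vertices. Put $D_i=p^{k_i}n$. From these vertices greedily choose disjoint sets $B_1$ and $B^*$ with
$$|B_1\cap X_i|=(2L+2)\mu n,\qquad|B^*\cap X_i|=\nu n$$
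for each $i$, so that the vertices of $B_1\cup B^*$ are at pairwise distance at least six.

*Reserved sets.* In each $V_i$ choose at random disjoint sets $V_i^{\rm buf},V_i^{\rm pin},V_i^1,\dots,V_i^L$ of size $\mu n$. By (BL2), (3) and Chernoff's inequality, we may fix a choice such that
$$\deg_G(v;Q)\ge\zeta\max\{pn,\deg_\Gamma(v;V_j)\}\tag{8}$$
whenever $ij\in E(R)$, $v\in V_i$, and $Q$ is one of the sets chosen in $V_j$. Write $V^{\rm pin}(w)=V_j^{\rm pin}$ for $w\in X_j$.

Call a placement $a$ for a vertex $b\in(B_1\cup B^*)\cap X_i$ *fine* if
$$|C(a)|\le2^\Delta D_i\qquad\text{and}\qquad|C(a)\cap V_i^{\rm buf}|\ge(d/2)^\Delta\mu D_i.$$
Call it *admissible* if it is fine and injective and, for every path $wyy'w'$ in $H-b$ with $w,w'\in N_H(b)$, the pair
$$\big(N_\Gamma(a(w);V(y)),\ N_\Gamma(a(w');V(y'))\big)$$
is $\varepsilon_1$-regular.

*Step 1: making every vertex a candidate.* For each $b\in B^*$ in turn, choose $a_b$ uniformly and independently from $\prod_{w\in N_H(b)}V^{\rm pin}(w)$. Put $b$ into a set $B_2$ if $a_b$ is admissible and avoids all previously sampled vertices.

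Since $\nu$ is small, Chernoff's inequality shows that with high probability, for all $v$ and $j$,
$$\text{at most }\sqrt\nu\max\{pn,\deg_\Gamma(v;V_j)\}\text{ samples lie in }N_\Gamma(v;V_j).\tag{9}$$

Fix $v\in V_i$ and $b\in B^*\cap X_i$, and suppose that the samples before $b$ satisfy (9). By (8), the event $v\in C(a_b)$ has probability at least $(\zeta p)^{k_i}$. Conditioned on this event, $a_b$ is uniform in $\prod_wN_G(v;V^{\rm pin}(w))$. We check that then $b\in B_2$ with probability at least $\frac12$.

- The placement is fine with probability at least $\frac78$. This follows from Lemma 2.3(a) and (c) with $Y=V_i$, $W=V_i^{\rm buf}$ and $Y_w=N_\Gamma(v;V(w))$. The hypotheses hold by (BL3) and (8).
- For each of the at most $\Delta^4$ paths $wyy'w'$, condition on $a_b(w)$. The pair $\big(V(y'),N_\Gamma(a_b(w);V(y))\big)$ is $\varepsilon$-regular by (BL3), so Lemma 2.3(b) applies with $k=1$. Hence all the required pairs are $\varepsilon_1$-regular with probability at least $\frac78$.
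- By (8) and (9), the placement is injective and avoids earlier samples with probability at least $\frac34$.

Comparing with a binomial distribution and using (3), we find that with high probability
$$\text{every }v\in V_i\text{ lies in }C(a_b)\text{ for at least }2\xi D_i\text{ vertices }b\in B_2\cap X_i,\tag{10}$$
for each $i$. Fix an outcome satisfying (9), (10), and the conclusion of Lemma 4.2 for every $B^*\cap X_i$. Embed the independent set $N_H(B_2)$ according to the placements $a_b$.

*Step 2: the main embedding.* Let $F$ be obtained from $H$ by deleting $B_1\cup B_2\cup N_H(B_2)$. Fix a colouring $\ell:V(H)\to[L]$ in which distinct vertices at distance at most two get different colours.

Call $u\in V(F)\cap X_i$ *special* if it has a neighbour $w\in N_H(B_2)$. This neighbour is unique, by the girth and distance conditions. If $v$ is the image of $w$, put
$$Y_u=N_\Gamma(v;V_i),\qquad I_u=N_G(v;V_i^{\ell(u)})\setminus V^+.$$
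By (4) and (8) we have $|I_u|\ge\frac\zeta2\max\{pn,|Y_u|\}$.

The set $X_i$ contains at most $|V_i|-(2L+2)\mu n$ non-special vertices of $F$, while $V_i$ has $|V_i|-(L+2)\mu n$ unreserved vertices. Split the latter into one part for each colour, each part exceeding the number of non-special vertices of that colour by at least $\mu n$. For non-special $u\in V(F)\cap X_i$, let $I_u$ be its part and let $Y_u=V_i$.

We verify the conditions of Lemma 4.1 with parameter $\zeta/2$.

- (SP1) holds because special vertices have degree at most $\Delta-1$ in $F$.
- Disjointness in (SP2) comes from the colouring. Regularity follows from (BL2) for an edge with no special end, and from (BL3) for an edge with one. Two adjacent special vertices are at distance two from the same $b\in B_2$, through different neighbours of $b$, so regularity then follows from admissibility.
- The first alternative of (SP3) holds for non-special vertices. If $u$ is special, then by (9) each $x\in I_u$ has at most $2r\sqrt\nu\,pn$ neighbours among the samples. So the sum in (SP3) is at most $4\Delta r\sqrt\nu/\zeta\le\delta$.
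- For (SP4), let $\mathcal T$ consist of the non-empty sets $N_H(b)$ with $b\in B_1$, and let $\mathcal G_T$ consist of the fine placements in $\prod_{w\in T}I_w$. The distance condition follows from the girth, and the density condition from Lemma 2.3(a) and (c).

Lemma 4.1 gives a random embedding $\varphi$ of $F$. For $b\in B_1$ put $a_b=\varphi|_{N_H(b)}$. The set $N_H(B_1)$ is independent and contains no special vertex. So by (7), Lemma 4.2 applies to each $B_1\cap X_i$. Fix $\varphi$ satisfying its conclusion.

*Step 3: the buffer vertices.* Only $B_1\cup B_2$ remains unembedded. Fix $i$. Form a bipartite graph between $(B_1\cup B_2)\cap X_i$ and the unused vertices of $V_i$, joining $b$ to $v$ when $v\in C(a_b)$. Its two sides have equal size. Its minimum degree is at least $2\xi D_i$, by (10), by fineness, and because $V_i^{\rm buf}$ is unused.

Suppose it has no perfect matching. By Hall's theorem there are non-empty sets $Y$ and $W$ on opposite sides, with no edges between them, such that $|N(Y)|<|Y|$ and $|N(W)|<|W|$. By (C1), applied to the larger of $Y\cap B_1$ and $Y\cap B_2$, one of $Y$ and $W$ has some size $m\le\varrho n$. That set sends at least $2\xi mD_i$ edges to fewer than $m$ vertices. This contradicts (C2), applied to $B_1$ and $B_2$ separately.

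So there is a perfect matching for each $i$, and these matchings complete the embedding. ∎

### 4.2 Proof of the spread embedding lemma

*Proof of Lemma 4.1.* Set
$$M=\frac{2^\Delta}\zeta,\qquad\sigma=\frac\zeta8\Big(\frac d2\Big)^\Delta,\qquad K=\frac1\sigma\Big(\frac M\sigma\Big)^\Delta.$$
Choose $\delta$ small in terms of these constants. Choose $\varepsilon$ and $c$ small enough for Lemma 2.3 with input $\zeta^2$ and $\delta$, and for the estimates below. By (SP1) we have $|I_u|\ge\zeta^2pn$ and $|Y_u|\ge\zeta p^{\Delta-\deg_F(u)}n$ for all $u$.

Call an embedding $\varphi$ of $F[U]$ into $G$ *good* if $\varphi(u)\in I_u$ for all $u\in U$ and

- **(G1)** $\varphi|_{N_F(z)\cap U}$ is $Y_z$-bounded for every $z\in U$;
- **(G2)** $\varphi|_T\in\mathcal G_T$ for every $T\in\mathcal T$ with $T\subseteq U$.

Restrictions of good embeddings are good. Let $Z(U)$ count the good embeddings of $F[U]$.

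Suppose $u\notin U$ has $k$ neighbours in $U$. By (G1), each good embedding of $F[U]$ has at most $(2p)^k|Y_u|\le Mp^k|I_u|$ good extensions to $U+u$. We prove by induction on $|U|$ that
$$Z(U+u)\ge\sigma p^k|I_u|\,Z(U).\tag{11}$$

**Claim 4.3.** *Suppose that (11) holds for all pairs $(U',u')$ with $U'+u'\subseteq U$. Then a uniformly random good embedding of $F[U]$ satisfies (7) for every independent set $A\subseteq U$.*

*Proof.* Put $Q=N_F(A)\cap U$ and $U_0=U\setminus(A\cup Q)$. Starting from $U_0$, add the vertices of $A$, which have no earlier neighbours, and then those of $Q$. Let $k_z$ be the number of earlier neighbours of $z\in Q$. Then
$$Z(U)\ge Z(U_0)\prod_{w\in A}\sigma|I_w|\prod_{z\in Q}\sigma p^{k_z}|I_z|.$$
On the other hand, at most $Z(U_0)\prod_{z\in Q}Mp^{k_z}|I_z|$ good embeddings take prescribed values on $A$. Since $|Q|\le\Delta|A|$, the claim follows. ∎

Taking $U=V(F)$ in the claim, we see that the lemma follows from (11).

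For the induction step, let $w_1,\dots,w_k$ be the neighbours of $u$ in $U$, and put $O=U\setminus\{w_1,\dots,w_k\}$. Let $\varphi$ be a uniformly random good embedding of $F[U]$. It satisfies (7) by Claim 4.3. Put $\psi=\varphi|_O$, and let $S_i$ be the set of images of $w_i$ that extend $\psi$ to a good embedding of $F[O+w_i]$.

By the girth condition, the $w_i$ are pairwise non-adjacent and no two have a common neighbour in $U$. Their sets $I_{w_i}$ are disjoint, and no member of $\mathcal T$ contains two of them. Therefore the good extensions of $\psi$ to $U$ are exactly those given by $S_1\times\dots\times S_k$.

Let $a_i=\psi|_{N_F(w_i)\cap U}$, let $k_i$ be its length, and put $P_i=N_\Gamma^*(a_i;Y_{w_i})$. Then $S_i\subseteq P_i$ and $|P_i|\le Mp^{k_i}|I_{w_i}|$. Call $\psi$ *favourable* if

1. $|S_i|\ge\delta|P_i|$ for all $i$;
2. $(P_i,Y_u)$ is $\delta$-regular for all $i$;
3. at least $\zeta|I_u|$ vertices of $I_u$ lie outside $\psi(O)$;
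4. if $u\in T\subseteq U+u$ for some $T\in\mathcal T$, then at most $\zeta|I_u|/4$ images $x\in I_u$ of $u$ extend $\psi|_{T-u}$ to a map outside $\mathcal G_T$.

As in (5), the induction hypothesis gives $\mathbb E|S_i|^{-1}\le(\sigma p^{k_i}|I_{w_i}|)^{-1}$. So $\mathbb E(|P_i|/|S_i|)\le M/\sigma$, and condition 1 fails with probability at most $\Delta\delta M/\sigma$.

The set $N_F(w_i)\cap U$ is independent and has at most $\deg_F(w_i)-1$ elements. By (7) and Lemma 2.3(b), condition 2 fails with probability at most $\Delta K^\Delta\delta$.

Condition 3 always holds under the first alternative of (SP3). Under the second, (7) shows that the expected number of used vertices in $I_u$ is at most $K\delta|I_u|$, so condition 3 fails with probability at most $2K\delta$.

Finally, by (7), (SP4) and Markov's inequality, condition 4 fails with probability at most $4K^\Delta\delta/\zeta$. Thus $\psi$ is favourable with probability at least $\frac12$.

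Fix a favourable $\psi$. From $I_u\setminus\psi(O)$ discard

- the at most $\zeta|I_u|/4$ vertices described in condition 4;
- the vertices $x$ with $\deg_G(x;S_i)<dp|S_i|/2$ for some $i$, of which there are at most $\Delta\delta|Y_u|\le\zeta|I_u|/8$ by conditions 1 and 2;
- the vertices $x$ such that $(a_i,x)$ is not $Y_{w_i}$-bounded for some $i$.

To count the last type, apply Fact 2.1 to the common neighbourhood of each subtuple of $a_i$. For a subtuple of length $l$ we take $s=(2p)^l|Y_{w_i}|\ge\zeta p^{\Delta-1}n$. This gives at most $\Delta2^\Delta c^2p^3n/\zeta\le\zeta|I_u|/8$ vertices in total.

At least $\zeta|I_u|/2$ vertices $x$ remain. Map $u$ to any one of them, and map each $w_i$ to any vertex of $N_G(x;S_i)$. The result is an embedding of $F[U+u]$ which is good, except that (G1) may fail at $z=u$. Summing over favourable $\psi$, the number of embeddings obtained is at least
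$$\frac{Z(U)}2\cdot\frac{\zeta|I_u|}2\Big(\frac{dp}2\Big)^k\ge2\sigma p^k|I_u|Z(U).$$

Each of these extends a good embedding of $F[U]$. By (7), applied to $\{w_1,\dots,w_k\}$, and by Lemma 2.3(a), the number of such extensions which violate (G1) at $u$ is at most
$$Z(U)\cdot K^\Delta\delta p^k|Y_u|\le\sigma p^k|I_u|Z(U).$$
This proves (11). ∎

### 4.3 Proof of the candidate lemma

*Proof of Lemma 4.2.* We prove (C2) first, and this determines $\varrho$.

*A fixed set.* Let $S\subseteq V(\Gamma)\setminus V^+$ and let $v$ be a uniformly random vertex. Then $\mathbb E\deg_\Gamma(v;S)\le2p|S|$. Integrating the upper tail in Fact 2.1 from $\tau=p|S|$ to $\tau=|S|$, and using $\ln(1/p)\le1/p$, gives
$$\mathbb E\deg_\Gamma(v;S)^2\le4p^2|S|^2+\frac{4\beta^2|S|}{pn}.$$
Let $W'$ avoid $V^+$ and have at most $\eta n$ vertices. Let $a$ be uniform in $V(\Gamma)^k$. Iterating the two bounds gives
$$\mathbb E|N_\Gamma^*(a;W')|^2\le(4p^2)^k\eta^2n^2+\sum_{j=1}^k(4p^2)^{k-j}\frac{4\beta^2}{pn}(2p)^{j-1}\eta n\le4^k(\eta^2+kc^2\eta)D^2.$$
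Call $a$ *heavy for $W'$* if $|N_\Gamma^*(a;W')|\ge\xi D/8$. The proportion of heavy tuples is at most
$$\pi(\eta):=4^{\Delta+3}\xi^{-2}(\eta^2+\Delta c^2\eta).$$

*Reducing to few sets.* We use a fingerprint argument in the style of Kleitman and Winston [9]. Suppose that $m,Y,W$ violate (C2). The sum in (C2) is at most $m^2$, so $m\ge\xi D$. Put $C_b=C(a_b)\setminus V^+$. By (4),
$$\sum_{b\in Y}|C_b\cap W|\ge\xi mD/2.$$

Start with $W'=\emptyset$. While some $b\in Y$ has $|(C_b\cap W)\setminus W'|\ge\xi D/4$, add all of $C_b$ to $W'$. There are at most $4m/(\xi D)$ steps, so at the end $|W'|\le\eta n$ for $\eta=2^{\Delta+2}m/(\xi n)$. Also $\sum_{b\in Y}|C_b\cap W'|\ge\xi mD/4$. Hence at least
$$l:=\lceil\xi m/2^{\Delta+3}\rceil$$
of the placements are heavy for $W'$.

The set $W'$ is determined by at most $4m/(\xi D)$ tuples. So for given $m$ there are at most $(n^k+1)^{4m/(\xi D)}\le2^l$ possibilities for it, by (3). For each possibility, the probability that $l$ placements are heavy is at most
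$$\binom nl(K\pi(\eta))^l\le\Big(\frac{eKn\pi(\eta)}l\Big)^l\le4^{-l}.$$
The last inequality holds when $\varrho$ and $c$ are small in terms of $\Delta$, $K$ and $\xi$. Thus (C2) fails with probability at most $n2^{-\xi^2D/2^{\Delta+3}}$, which tends to zero by (3).

*Large sets.* Choose $\delta'$ with $(K\delta')^{\varrho/2}\le\frac18$. Fix $W\subseteq V_i$ with $|W|\ge\varrho n/2$. If $\varepsilon$ and $c$ are small, Lemma 2.3(c) shows that for each $b$ at most $\delta'n^k$ placements have no candidate in $W$. So a given pair $(Y,W)$ violates (C1) with probability at most $(K\delta')^{\varrho n/2}\le8^{-n}$. There are at most $4^n$ pairs. ∎

## 5. Proofs of applications

*Proof of Theorem 1.1.* Apply Lemma 1.4 with $r=t=1$. ∎

*Proof of Theorem 1.2.* Let $\Gamma$ be the host and $H$ the graph to be embedded. By the Hajnal–Szemerédi theorem, $H$ has an equitable partition into $\Delta+1$ independent sets. Partition $V(\Gamma)$ at random into sets $V_j$ of the same sizes. With high probability $\deg_\Gamma(v;V_j)\ge p|V_j|/4$ for all $v$ and $j$.

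By (1) and (2), every pair $(X,V_k)$ with $|X|\ge p|V_j|/4$ is $(\varepsilon,\frac14,p)$-regular when $c$ is small. So Lemma 1.6 applies with $G=\Gamma$, $R=K_{\Delta+1}$ and $d=\frac14$. ∎

*Proof of Theorem 1.3.* Put $L=\Delta^2+1$, and take $\varepsilon$ from Lemma 4.1 with $d=1/(2s)$ and $\zeta=1/L$. As in the partition universality proofs of [1], apply the coloured sparse regularity lemma, followed by the theorems of Turán and Ramsey. This gives disjoint sets $V_1,\dots,V_L$ of equal size at least $n/T$, and a colour in which all pairs $(V_i,V_j)$ are $(\varepsilon,d,p)$-regular. Here $T$ depends only on $s$ and $\Delta$.

Given $H$, choose a colouring $\ell:V(H)\to[L]$ in which distinct vertices at distance at most two get different colours. Apply Lemma 4.1 inside the subgraph induced on $V_1\cup\dots\cup V_L$, with $I_u=Y_u=V_{\ell(u)}$ and $\mathcal T=\emptyset$. For small $c$, this subgraph satisfies the required bijumbledness condition and the first alternative of (SP3) holds. ∎

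## 6. Concluding remarks

### 6.1 Optimality of the embedding lemma

*Proof of Proposition 1.5.* Let $\ell>2\Delta$ be a prime. Let $A$ be the set of vectors in $\mathbb F_\ell^\Delta$ whose first coordinate lies in $\{1,\dots,\lfloor(\ell-1)/\Delta\rfloor\}$. Then $|A|\ge\ell^\Delta/(2\Delta)$, and no sum of $\Delta$ vectors from $A$ is zero.

Let $M=\Delta I-J$ be the $\Delta\times\Delta$ matrix over $\mathbb F_\ell$ with diagonal entries $\Delta-1$ and other entries $-1$. All its entries are non-zero, and its kernel is spanned by the all-ones vector. Let every cluster be a copy of $A$. Join $x\in V_i$ to $y\in V_j'$ when $\langle x,y\rangle=M_{ij}$, and add no other edges.

For uniform $x\in\mathbb F_\ell^\Delta$, each event $\langle x,y\rangle=M_{ij}$ has probability $1/\ell$. Distinct $y\in A$ define distinct hyperplanes, so any two of these events have joint probability at most $1/\ell^2$. Hence for every $Y\subseteq A$,
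$$\sum_{x\in\mathbb F_\ell^\Delta}\Big(\big|\{y\in Y:\langle x,y\rangle=M_{ij}\}\big|-\frac{|Y|}\ell\Big)^2\le\ell^{\Delta-1}|Y|.$$
By the Cauchy–Schwarz inequality, each pair $(V_i,V_j')$ is $(p,\beta)$-bijumbled with $p=1/\ell$ and $\beta=\ell^{(\Delta-1)/2}$. Since $\beta p^{-(\Delta+1)/2}=\ell^\Delta$, the clusters have the required size.

Suppose that $x_i\in V_i$ and $y_j\in V_j'$ form a copy of $K_{\Delta,\Delta}$. Let $X$ and $Y$ be the matrices with these rows. Then $XY^{\mathsf T}=M$ is singular, so by symmetry we may assume that $X$ is singular. A non-zero vector in the left kernel of $X$ lies in the kernel of the symmetric matrix $M$, so it is constant. Therefore $x_1+\dots+x_\Delta=0$, which is impossible. ∎

The maximum degree in Lemma 1.4 cannot be replaced by the degeneracy. Blow up each vertex of a four-vertex path into $D$ vertices, obtaining a bipartite $D$-degenerate graph. Give each vertex its own cluster $\mathbb F_\ell^{2D-1}\setminus\{0\}$. Prescribe inner products equal to zero between the two middle parts, and given by the identity matrix between each middle part and its outer neighbour.

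A copy would give two orthogonal $D$-dimensional subspaces of $\mathbb F_\ell^{2D-1}$, so there is none. The same variance calculation, now allowing for parallel vectors, gives $\beta=\ell^{D-1/2}$. Thus an exponent of at least $D-\frac12$ is needed.

### 6.2 Open problems

Proposition 1.5 uses prescribed clusters. We do not know whether the exponent in Theorem 1.1 itself is optimal for all $\Delta$, nor whether the exponent in Lemma 1.6 is asymptotically optimal for girth five.

**Problem 6.1.** Does the blow-up lemma hold with exponent $\Delta/2+O(1)$ for all triangle-free graphs?

Our proof of Lemma 4.1 uses the absence of four-cycles so that the conditions (G1) do not couple the neighbours of a vertex.

**Problem 6.2.** For fixed $s$, does Theorem 1.1 hold with exponent $(\frac12+o(1))\Delta$ for all $K_s$-free graphs?

## References

[1] P. Allen, J. Böttcher, H. Hàn, Y. Kohayakawa and Y. Person, *Blow-up lemmas for sparse graphs*, Discrete Analysis 2025:8.

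[2] P. Allen, J. Böttcher, J. Skokan and M. Stein, *Regularity inheritance in pseudorandom graphs*, Random Structures Algorithms 56 (2020).

[3] N. Alon, *Explicit Ramsey graphs and orthonormal labelings*, Electron. J. Combin. 1 (1994), R12.

[4] A. Bernshteyn, T. Brazelton, R. Cao and A. Kang, *Counting colorings of triangle-free graphs*, J. Combin. Theory Ser. B 161 (2023).

[5] D. Conlon, *Combinatorial theorems relative to sparse sets*, arXiv:2608.01525.

[6] D. Conlon, J. Fox and Y. Zhao, *Extremal results in sparse pseudorandom graphs*, Adv. Math. 256 (2014).

[7] J. Han, F. Ihringer and H. Van Maldeghem, *Optimally pseudorandom $K_4$-free graphs*, arXiv:2609.32461.

[8] E. Hurley and F. Pirot, *Colouring locally sparse graphs with the first moment method*, arXiv:2109.15215.

[9] D. J. Kleitman and K. J. Winston, *On the number of graphs without 4-cycles*, Discrete Math. 41 (1982).

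[10] Y. Kohayakawa, V. Rödl, M. Schacht, P. Sissokho and J. Skokan, *Turán's theorem for pseudo-random graphs*, J. Combin. Theory Ser. A 114 (2007).

[11] J. Komlós, G. N. Sárközy and E. Szemerédi, *Blow-up lemma*, Combinatorica 17 (1997).

[12] M. Molloy, *The list chromatic number of graphs with small clique number*, J. Combin. Theory Ser. B 134 (2019).

[13] H. T. Pham, A. Sah, M. Sawhney and M. Simkin, *A toolkit for robust thresholds*, arXiv:2210.03064.

[14] M. Rosenfeld, *Another approach to non-repetitive colorings of graphs of bounded degree*, Electron. J. Combin. 27 (2020).

[15] *Universality in random graphs via containers*, preprint, arXiv:2612.11595.
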